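\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathsf U}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{All rational integrals and the twist property\\ of the $3D$ symplectic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sergeev's $3D$ symplectic map defines an evolution on the $N\times N$ kagome
lattice. The determinant of its auxiliary linear system and the monomials
attached to the lattice lines give $3N^2+1$ independent conserved quantities.
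We prove that every rational integral of motion is a rational function of
these. For $N\ge2$ we prove also that the frequencies satisfy Kolmogorov's
non-degeneracy condition on every positive reduced phase space, so that most
invariant tori survive small perturbations. Both facts follow from a theorem on
curves with prescribed points at infinity, which applies to dimer integrable
systems as well.
\end{abstract}

\noindent
PACS: 05.50; 02.30.Ik; 05.45\\
{\em Keywords:} $2+1$ integrability; Spectral curve; Monodromy; KAM theory

\section{\underline{Introduction}}

In this paper we find all rational integrals of the discrete $2+1$ dimensional
evolution of Ref.~\cite{S1}, and we prove that its frequencies are
non-degenerate. The result of Ref.~\cite{S1} is that the determinant of an
auxiliary linear system generates integrals of motion. Later Sergeev quantized
the model \cite{S2}, counted $3N^2+1$ integrals, and gave a solution in theta
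functions \cite{S3}; see also Korepanov \cite{Kor}. Such determinants are now
understood as dimer partition functions. Liouville integrability and
linearization on a Jacobian are known for dimer systems with any Newton polygon
\cite{KO,GK,Fock,BCT}, and related quantum models were treated in
Ref.~\cite{IKTY}. George and Inchiostro \cite{GI} determined which discrete
flows of a dimer system have infinite order.

These results bound the number of integrals from below. They do not exclude
further integrals, since a translation of infinite order may keep every orbit in
a small subtorus. Nor do they say how the frequencies vary from torus to torus.
Here we settle both questions. Our model occupies special symplectic leaves of a
dimer system, so we work on each leaf separately, including those where points
at infinity collide. To our knowledge Theorems 1--3 below are new. In $1+1$
dimensions non-degeneracy is known, for instance, for the finite-gap solutions
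of KdV \cite{BK}.

Our tool is the monodromy of the spectral curve. The idea of using monodromy to
pass from the derivative of an Abel integral to the derivative of the period
matrix is due to Andr\'e, Corvaja and Zannier \cite{ACZ}. Density of orbits and
of torsion fibres for compact hyperk\"ahler manifolds was studied in
Refs.~\cite{V,AV,Bak,AC}. What we supply is the monodromy and the variation of
periods for curves with fixed points at infinity, the passage to real tori, and
the treatment of the non-compact gauge directions.

The model and the three theorems are stated in section 2, and their scope is
discussed in section 3. The proofs form the Appendix.

\section{\underline{The model}}

\subsection{\underline{Evolution}}

Let $e_1,e_2,e_3$ be the basis of $\Z^3$. The $n$-th {\em layer} consists of the
points $r$ with $r_1+r_2+r_3=n$. Each point carries three pairs
$u_k(r),w_k(r)$, periodic under $N(e_2-e_1)$ and $N(e_3-e_1)$. The phase space
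$M=(\C^*)^{6N^2}$ is the space of data on layer $0$, with the symplectic form
$\varpi=\sum d\log u_k(r)\wedge d\log w_k(r)$. Fix $\kappa\ne0$ and put
\begin{equation}
\begin{aligned}
T_1&=w_1u_2+u_2u_3+\kappa^2u_1w_1,\\
T_2&=u_1w_2+u_2w_3+\kappa^2u_1w_3,\\
T_3&=w_1w_2+w_2u_3+\kappa^2u_3w_3.
\end{aligned}
\end{equation}
The local map of Ref.~\cite{S1} is
\begin{equation}\label{R}
\begin{aligned}
u_1'&=\frac{u_1u_2w_2}{T_2},& u_2'&=\frac{u_1u_2u_3}{T_1},& u_3'&=\frac{T_1}{u_1},\\
w_1'&=\frac{T_3}{w_3},& w_2'&=\frac{w_1w_2w_3}{T_3},& w_3'&=\frac{u_2w_2w_3}{T_2}.
\end{aligned}
\end{equation}
It is symplectic, and its inverse is given by similar formulae without
subtractions. The equations of motion are
\begin{equation}
u_k(r+e_k)=u_k'(r),\qquad w_k(r+e_k)=w_k'(r).
\end{equation}
The evolution $\U$ sends the data on layer $0$ to the data on layer $1$,
translated back by $e_1$. The point $(n,a^\alpha b^\beta)$ of Ref.~\cite{S1} is
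our $ne_1+\alpha(e_2-e_1)+\beta(e_3-e_1)$.

\subsection{\underline{Linear system and known integrals}}

For a function $\psi(r)$ write $\psi_i=\psi(r+e_i)$,
$\psi_{ij}=\psi(r+e_i+e_j)$, and so on. The auxiliary system has one equation
for each of the three unit squares based at a point $r$:
\begin{equation}\label{J}
\begin{aligned}
J_1&=w_1\psi+\kappa\psi_2+\kappa u_1w_1\psi_3-u_1\psi_{23}=0,\\
J_2&=\kappa\psi+w_2\psi_1-u_2\psi_3+\kappa u_2w_2\psi_{13}=0,\\
J_3&=-u_3\psi+\kappa u_3w_3\psi_1+\kappa\psi_2+w_3\psi_{12}=0.
\end{aligned}
\end{equation}
By \cite[\S2.2]{S1}, if one defines
\begin{equation}\label{prop}
\psi_{123}=\kappa\Big(\frac{u_3}{u_1w_2}-\frac{w_1}{u_2w_3}\Big)\psi
+\frac{u_3}{u_2'}\psi_1-\frac{\kappa^2}{u_1'w_3}\psi_2+\frac{w_1'}{w_2}\psi_3,
\end{equation}
then each $J_k(r+e_k)$ is a linear combination of $J_1(r),J_2(r),J_3(r)$.

Let $\psi$ acquire the factors $x$ and $y$ under the periods $N(e_2-e_1)$ and
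$N(e_3-e_1)$. For $r$ in layer $0$, (\ref{J}) is then a system of $3N^2$
equations for the $3N^2$ unknowns $\psi(r),\psi(r+e_1),\psi(r+e_2+e_3)$. Its
determinant $D(x,y)=\sum D_{l,m}x^ly^m$ has the Newton polygon
\begin{equation}\label{hex}
|l|\le N,\qquad |m|\le N,\qquad |l+m|\le N,
\end{equation}
with $g=3N^2-3N+1$ interior lattice points. The ratios of its coefficients are
conserved \cite{S1}. Denote by $I$ the list of the $g$ ratios
$D_{l,m}/D_{N,0}$ with $(l,m)$ interior.

There are also $3N$ line monomials \cite{S3}. For $s\in\Z/N$ put
\begin{equation}
\Lambda_{1,s}=\prod_{r_1\equiv s}u_2u_3,\qquad
\Lambda_{2,s}=\prod_{r_2\equiv s}\frac{w_3}{u_1},\qquad
\Lambda_{3,s}=\prod_{r_3\equiv s}\frac1{w_1w_2},
\end{equation}
each product running over $N$ points of layer $0$. Map (\ref{R}) conserves
$u_2u_3$, $w_3/u_1$ and $w_1w_2$. Hence $\U$ conserves $\Lambda_{2,s}$ and
$\Lambda_{3,s}$, and sends $\Lambda_{1,s}$ to $\Lambda_{1,s+1}$.

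\subsection{\underline{Completeness of the integrals}}

\begin{theorem}\label{T1}
Let $N\ge1$, $n\ge1$ and $\kappa\in\C^*$. The $3N^2+1$ functions $\Lambda,I$ are
algebraically independent. A rational function on $M$ is conserved by $\U^n$ if
and only if it belongs to $\C(\Lambda,I)$ and is invariant under the
substitution $\Lambda_{1,s}\mapsto\Lambda_{1,s+n}$.
\end{theorem}

The Hamiltonians $\log\Lambda_{i,s}$ generate a free action of the gauge group
$G=(\C^*)^{3N}$, which commutes with $\U^N$. With $\lambda_i=\lambda_{i,r_i}$ it
reads
\begin{equation}\label{gauge}
(u_1,w_1;u_2,w_2;u_3,w_3)\mapsto
\Big(\frac{u_1}{\lambda_3},\lambda_2w_1;\;\frac{u_2}{\lambda_3},\frac{w_2}{\lambda_1};\;
\lambda_2u_3,\frac{w_3}{\lambda_1}\Big).
\end{equation}
This is the effect of multiplying $\psi$ by a function $\phi$ with
$\phi(r+e_i)=\lambda_{i,r_i}\phi(r)$. The subgroup conserving $\Lambda$ is
\[
G_0=\Big\{\prod_s\lambda_{1,s}=\prod_s\lambda_{2,s}=\prod_s\lambda_{3,s}\Big\}
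\simeq(\C^*)^{3N-2}.
\]
It corresponds to periodic $\phi$, so it conserves $I$ too.

The {\em reduced phase space} $M_\Lambda$ is the quotient of a level set of
$\Lambda$ by $G_0$. It is a symplectic manifold isomorphic to $(\C^*)^{2g}$. The
trinomials occurring in (\ref{R}) and in its inverse do not vanish identically
on any level set, so $\U^N$ acts birationally on every $M_\Lambda$. For positive
$\kappa$ and $\Lambda$, the positive points form a manifold
$M_\Lambda^+\simeq\R^{2g}$, on which $\U^N$ is an analytic symplectic
diffeomorphism.

\subsection{\underline{Frequencies}}

\begin{theorem}\label{T2}
Let $N\ge2$, and let $\kappa\in\C^*$ and $\Lambda\in(\C^*)^{3N}$ be arbitrary.
\begin{itemize}
\item[(i)] A rational function on $M_\Lambda$ conserved by a positive power of
$\U^N$ is a rational function of $I$.
\item[(ii)] Let $\kappa$ and $\Lambda$ be positive. Then
$I:M_\Lambda^+\to\R^g$ is proper. For $c$ outside a proper algebraic subset,
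each component of $\{I=c\}$ is a Lagrangian torus, on which $\U^{2N}$ is the
rotation by a vector $\rho(c)\in\R^g/\Z^g$. Outside a closed set of measure zero,
\begin{equation}\label{twist}
\det\big(\partial\rho/\partial c\big)\ne0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}
In case (ii), almost every orbit of $\U^{2N}$ is equidistributed in its torus,
every continuous integral is constant on these tori, and periodic points are
dense in $M^+_\Lambda$.

Moreover, replace $\kappa$ in (\ref{R}) by arbitrary site-dependent values
$\kappa(r)$. Given a compact set $K\subset M_\Lambda^+$ and $\epsilon>0$, if all
$\kappa(r)$ are close enough to $\kappa$, then invariant tori of the perturbed
map cover $K$ up to a set of measure less than $\epsilon$.
\end{corollary}

\subsection{\underline{Curves with fixed points at infinity}}

Let $\Delta$ be a convex lattice polygon whose $g$ interior lattice points are
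not collinear. Let $F_0$ be a Laurent polynomial with Newton polygon $\Delta$,
supported on $\partial\Delta$. Writing $X^m=x^{m_1}y^{m_2}$, put
\begin{equation}\label{Fc}
F_c=F_0+\sum_{m\ \mathrm{interior}}c_mX^m,\qquad c\in\C^g .
\end{equation}
Let $C_c$ be the closure of $\{F_c=0\}$ in the toric surface of $\Delta$. It
meets the boundary in a finite set $\Pi$, which is independent of $c$ together
with its multiplicities. Assume that one of the following holds:
\begin{itemize}
\item[(a)] all the multiplicities are equal to one;
\item[(b)] $\Delta$ is the hexagon (\ref{hex}) with $N\ge2$.
\end{itemize}
Then a generic $C_c$ is smooth of genus $g$. Below, ``very general'' means
``outside a countable union of proper analytic subsets''.

\begin{theorem}\label{T3}
Let $\delta$ be a divisor of degree zero supported on $\Pi$, with
$\delta\notin\Q\dv x+\Q\dv y$.
\begin{itemize}
\item[(i)] For very general $c$ the multiples of $\delta$ are Zariski dense in
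$\Jac C_c$.
\item[(ii)] Choose locally in $c$ any integral chain $\sigma$ with
$\partial\sigma=\delta$ and any canonical basis of cycles $A_k,B_k$. Let
$\hat\omega_k$ be the holomorphic differentials normalized on the $A$-cycles.
Then the Jacobian determinant of
$c\mapsto z(c)=\big(\int_\sigma\hat\omega_k\big)_{k=1}^g$ is not identically zero.
\end{itemize}
\end{theorem}

\section{\underline{Discussion}}

Thus the determinant, together with the line monomials, accounts for all
rational conservation laws of the model. The restriction $N\ge2$ in Theorem
\ref{T2} is necessary. For $N=1$ and $\Lambda_1\Lambda_2\Lambda_3=1$ the reduced
map is an involution, see (\ref{one}). Theorem \ref{T2} shows that no such
exceptional leaf exists on a larger lattice.

Theorem \ref{T3} also applies to other dimer systems. A power of any $(2$-$2)$
cluster modular transformation acts on the Jacobian as the translation by a
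divisor $\delta$ at infinity \cite{Fock,GI}. If the transformation has infinite
order, then $\delta\notin\Q\dv x+\Q\dv y$. So, when the interior points of the
polygon are not collinear, a very general orbit is Zariski dense in its Jacobian
and the translation vector is non-degenerate. For these polygons this
strengthens the non-torsion theorem of Ref.~\cite{GI}.

We have not located the tori where (\ref{twist}) fails, and we have not treated
polygons with collinear interior points. The quantum analogue of Theorem
\ref{T1}, for the model of Ref.~\cite{S2}, is also left open.

\newpage
\appendix
\noindent{\Large\bf Appendix}

\section{\underline{Linearization}}

The construction in this section is the known one \cite{S3,Fock}. We give it in
full because we need birationality for every $\kappa$ and every $\Lambda$.

\subsection{\underline{The hexagon}}

Write $x=z_2/z_1$, $y=z_3/z_1$, $z_i=\zeta_i^N$. Substitute
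$\psi(r)=\zeta_1^{r_1}\zeta_2^{r_2}\zeta_3^{r_3}\varphi(r)$, with $\varphi$
periodic, into (\ref{J}), and cancel the common monomial in each equation. The
determinant becomes $(z_1z_2z_3)^ND$. Each $\zeta_i$ enters $2N^2$ rows
linearly, which gives the bounds (\ref{hex}).

Let $\zeta_i\to0$, $\zeta_j\to\infty$ and $\zeta_k=1$. The leading part of the
matrix is triangular. Its diagonal matches
\begin{equation}\label{corner}
\text{square }(i,j)\text{ with }\psi_j,\qquad
\text{square }(j,k)\text{ with }\psi_{jk},\qquad
\text{square }(i,k)\text{ with }\psi .
\end{equation}
So each of the six corner coefficients of $D$ is a single nonzero monomial.

The boundary of the toric surface consists of the six curves $z_i=0$ and
$z_i=\infty$. The coordinate on them is $\xi_i$, where $\xi_1=z_2/z_3$,
$\xi_2=z_3/z_1$, $\xi_3=z_1/z_2$. Given $\Lambda$, define points $p_{i,s}$ on
$z_i=0$ and $q_{i,s}$ on $z_i=\infty$ by
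\begin{equation}\label{points}
\begin{array}{c|ccc}
 & i=1 & i=2 & i=3\\ \hline
\xi_i(p_{i,s}) & \kappa^{-2N}\Lambda_{1,s} & (-1)^N\Lambda_{2,s} & \kappa^{2N}\Lambda_{3,s}\\
\xi_i(q_{i,s}) & \kappa^{2N}\Lambda_{1,s} & (-1)^N\Lambda_{2,s} & \kappa^{-2N}\Lambda_{3,s}
\end{array}
\end{equation}
Points on the same side may coincide. The roots on a side fix the ratio of its
two corner coefficients. These six ratios are compatible because
$\prod\xi_i(p_{i,s})=\prod\xi_i(q_{i,s})$. Hence there is a unique $F_0$ with
these roots and with coefficient one at $x^N$. Define $F_c$ and $C_c$ by
(\ref{Fc}). A generic $C_c$ is smooth, by the first paragraph of B.1, which is
valid for $N=1$ too. Put $\delta_i=\sum_s(q_{i,s}-p_{i,s})$. Then
\begin{equation}\label{div}
\dv x=\delta_1-\delta_2,\qquad\dv y=\delta_1-\delta_3,\qquad
\delta_1\notin\Q\dv x+\Q\dv y .
\end{equation}

\subsection{\underline{The inverse spectral map}}

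\begin{proposition}\label{PA}
For every $\kappa\ne0$ and $\Lambda$ there is a birational map $\Phi$ from the
family of varieties $\Pic^gC_c$, $c\in\C^g$, to $M_\Lambda$. It depends
rationally on $\Lambda$. At $\Phi(c,\dd)$ one has $D=D_{N,0}F_c$, so that $I=c$,
and
\[
\U^N\Phi(c,\dd)=\Phi(c,\dd+\delta_1).
\]
\end{proposition}

\begin{proof}
{\em Linear relations.} Define divisors $\delta(r)$ by $\delta(0)=0$ and
$\delta(r+e_i)=\delta(r)+q_i-p_i$, where $p_i=p_{i,r_i}$ and $q_i=q_{i,r_i}$. Let
$C_c$ be smooth, and let $\dd$ be a generic effective divisor of degree $g$. For
$r$ in any given finite set of layers, $\dd+\delta(r)$ is equivalent to a unique
effective divisor $\dd(r)$, and $\dd(r)$ avoids $\Pi$. Choose functions $\psi(r)$
on $C_c$ with
\[
\dv\psi(r)=\dd(r)-\dd-\delta(r).
\]
By (\ref{div}) we may take them quasiperiodic with the factors $x,y$.

The four functions at the corners of a square $(i,j)$ belong to the Riemann--Roch
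space $L(\dd+\delta(r)+q_i+q_j)$, of dimension three. So they obey a relation
$f\psi+f_i\psi_i+f_j\psi_j+f_{ij}\psi_{ij}=0$. Its leading terms at $p_i$ and
$q_i$ give
\begin{equation}\label{lead}
f+f_j\,(\psi_j/\psi)(p_i)=0,\qquad f_i+f_{ij}\,(\psi_{ij}/\psi_i)(q_i)=0,
\end{equation}
and likewise with $i,j$ exchanged. The values of the ratios here are finite and
nonzero. Hence all four coefficients of a nontrivial relation are nonzero, and
the relation is unique up to a factor. Its cross-ratio is
\begin{equation}\label{chi}
\chi_{ij}(r)=\frac{ff_{ij}}{f_if_j}=\frac{(\psi_j/\psi)(p_i)}{(\psi_{ij}/\psi_i)(q_i)}.
\end{equation}

{\em Normalization.} The relations have the form (\ref{J}), with unique $u,w$,
exactly when $\chi_{12}=\chi_{23}=-\kappa^{-2}$ and $\chi_{13}=-\kappa^2$. Let
$\epsilon_{ij}(r)$ be the actual cross-ratio divided by the required one. For
cyclic $(i,j,k)$ the product of $\chi_{ij}/\chi_{ik}$ over the line
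$r_i\equiv s$ of layer $0$ telescopes to $\xi_i(p_{i,s})/\xi_i(q_{i,s})$. By
(\ref{points}), the product of $\epsilon_{ij}/\epsilon_{ik}$ over this line is
therefore one.

This is the condition for solving $h_i(r+e_j)=\epsilon_{ij}(r)h_i(r)$, with $r$
in layer $0$, in periodic functions $h_i$ on layers $0,1$. One free constant
remains for each line. Since $\epsilon_{ij}=\epsilon_{ji}$, there is a function
$\phi$ on layers $0,1,2$ with $h_i(r)=\phi(r+e_i)/\phi(r)$. Adjusting the
constants of two lines, we make $\phi$ periodic. Replace $\psi$ by $\phi\psi$.
The relations now have the form (\ref{J}), and the remaining freedom in $(u,w)$
is $G_0$.

Equations (\ref{lead}) now read
\begin{equation}\label{uw}
\begin{aligned}
u_2&=\kappa(\psi/\psi_3)(p_1),& u_3&=\kappa(\psi_2/\psi)(p_1),\\
u_1&=-\kappa^{-1}(\psi/\psi_3)(p_2),& w_3&=\kappa^{-1}(\psi/\psi_1)(p_2),\\
w_1&=-\kappa(\psi_2/\psi)(p_3),& w_2&=-\kappa(\psi/\psi_1)(p_3).
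\end{aligned}
\end{equation}
Multiplying along the lines and using (\ref{points}), we see that the line
monomials have the prescribed values. This defines $\Phi(c,\dd)\in M_\Lambda$.
All the steps are rational in $(\Lambda,c,\dd)$.

{\em Birationality.} The determinant $D$ is nonzero, is supported in the
hexagon, and vanishes on $C_c$. Thus $D=D_{N,0}F_c$, and $c$ is recovered from
$\Phi(c,\dd)$. At a smooth point of $\{D=0\}$ the matrix has corank one, so
$\psi(e_1)/\psi(0)$ is recovered up to a constant.

The poles of this function outside $\Pi$ form $\dd$. Indeed, if a point $P$ were
common to $\dd$ and $\dd(e_1)$, then $\dd-P+q_{1,0}$ would be special. But no
holomorphic differential vanishes at $q_{1,0}$ and at $g-1$ generic points. So
$\Phi$ is generically injective. Both varieties are irreducible of dimension
$2g$, hence $\Phi$ is birational.

{\em Evolution.} Put $r'=r+e_1+e_2+e_3$ and define a function $\tilde\psi$ by
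(\ref{prop}). The equation $J_k(r+e_k)=0$ places $\tilde\psi$ in
$L(\dd+\delta(r')+p_i+p_j)$, where $\{i,j,k\}=\{1,2,3\}$. This holds for each $k$,
and $p_1,p_2,p_3$ are distinct, so $\tilde\psi\in L(\dd+\delta(r'))$. Also
$\tilde\psi\ne0$, since no three corner functions of a square are dependent.
Hence $\tilde\psi$ is proportional to $\psi(r')$. After $N$ steps we get the
functions $\psi(r+Ne_1)/\psi(Ne_1)$, which belong to the divisor
$\dd(Ne_1)\sim\dd+\delta_1$.
\end{proof}

\section{\underline{Monodromy and periods}}

Here we prove Theorem \ref{T3}. Let $T=(\C^*)^2$, and let $\mathcal B\subset\C^g$
be the set where $C_c$ is smooth. Over $\mathcal B$ the pairs $(C_c,\Pi)$ form a
topologically locally trivial family. Shift $\Delta$ so that $0$ is an interior
point, namely the centre in case (b). The interior lattice points include the
vertices of a triangle of area $1/2$, since they are not collinear.

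\subsection{\underline{Vanishing cycles}}

Varying $c_0$ and using Sard's theorem, we see that a generic $C_c$ is smooth in
$T$. At simple points of $\Pi$ every $C_c$ is smooth.

Near a multiple point $P=(\xi_0,0)$, which occurs only in case (b), the equation
is $b_0(\xi)+tb_1(\xi)+t^2b_2(\xi)+\dots=0$, where $t=0$ is the boundary. The
curve is singular at $P$ exactly on the affine hyperplane
$\mathcal H_P=\{b_1(\xi_0)=0\}$. As $N\ge2$, the polynomial $b_1$ has at least
two consecutive free coefficients, and does not involve $c_0$. So
$b_1'(\xi_0)$ is free on $\mathcal H_P$, and a generic curve of $\mathcal H_P$ has
a node at $P$. The same argument applies at the other points of $\Pi$ where it is
singular, and it is smooth in $T$.

For $P\in T$, the conditions $F_c(P)=0$, $dF_c(P)=0$ are three independent affine
conditions on $c$. Hence the closure $\Sigma$ of the set of curves singular in
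$T$ is irreducible. The complement of $\mathcal B$ is the union of $\Sigma$ and
the hyperplanes $\mathcal H_P$.

For generic $c$ the function $F_c:T\to\C$ has non-degenerate critical points with
distinct critical values. The first property is Sard's theorem for the
projection to $\C^g$ of the smooth variety $\{(c,P):dF_c(P)=0\}$. For the second,
the critical value at $P$ has derivative $X^m(P)$ with respect to $c_m$, and the
interior monomials separate the points of $T$.

Consider the pencil $F_c=\mathrm{const}$. Its members are all smooth at $\Pi$. It
meets $\Sigma$ transversally, at curves with a single node. Such curves form a
connected smooth open part of $\Sigma$. Therefore all vanishing cycles of the
pencil are conjugate in $H_1(C\setminus\Pi)$ under $\pi_1(\mathcal B)$, up to
sign; here $C$ is a fixed smooth member.

The compactified pencil is proper over $\C$, and it is locally trivial near the
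sections given by $\Pi$. Removing these sections leaves $T$. By Lefschetz theory
\cite{Lam}, $T$ is obtained from $C\setminus\Pi$, up to homotopy, by attaching
discs along the vanishing cycles. Consequently
\begin{equation}\label{ker}
\text{the vanishing cycles span }\ker\big(H_1(C\setminus\Pi)\to H_1(T)\big).
\end{equation}

\subsection{\underline{The monodromy group}}

Put $H=H_1(C;\C)$ and $\hat H=H\oplus\C\sigma\subset H_1(C,\Pi;\C)$. Monodromy
preserves $\hat H$ and the intersection form on $H$, and it acts trivially on
$\hat H/H$. Let $\mathcal G$ be the Zariski closure of the monodromy group in
$GL(\hat H)$. The proof of the next lemma adapts Deligne's argument on
transvections \cite[\S4.4]{Del}.

\begin{lemma}\label{LM}
For every $h\in H$, the map that fixes $H$ and sends $\sigma$ to $\sigma+h$
belongs to $\mathcal G$.
\end{lemma}

\begin{proof}
The group $\pi_1(\mathcal B)$ is generated by small loops around generic points
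of $\Sigma$ and of the $\mathcal H_P$. The curves at these points are nodal, so
the loops act unipotently on $H$, and hence on $\hat H$. Thus $\mathcal G$ is
connected.

A vanishing cycle $\gamma$ gives a functional
$\langle\cdot,\gamma\rangle\in\hat H^*$. We claim that these functionals span
$\hat H^*$. Suppose they all kill $v=a\sigma+h$. By (\ref{ker}) and the duality
$H_1(C,\Pi)\simeq H^1(C\setminus\Pi)$, $v$ corresponds to a linear combination of
$d\log x$ and $d\log y$. Taking residues, we find that $a\delta$ is the same
combination of $\dv x$ and $\dv y$, up to a constant factor. The divisors
$\delta,\dv x,\dv y$ are independent, so $v=0$.

For $\eta\in\hat H^*$ define $\bar\eta\in H$ by $\eta(h)=\langle h,\bar\eta\rangle$
for $h\in H$, and put $E_\eta v=\eta(v)\bar\eta$. The set
\[
S=\{\eta:\ E_\eta\in\operatorname{Lie}\mathcal G\}
\]
is a closed $\mathcal G$-invariant cone. By the Picard--Lefschetz formula it
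contains the vanishing functionals. Let $S_0\subset S$ be the closure of the cone
over the $\mathcal G$-orbit of one of them. It is irreducible, and it contains
them all, since they are conjugate.

Let $\eta$ be a vanishing functional. Then $\bar\eta\ne0$, because the vectors
$\bar\eta$ are conjugate and span $H$. The element $\exp(tE_\eta)\in\mathcal G$
sends $\eta'$ to $\eta'-t\,\eta'(\bar\eta)\,\eta$. Since $S_0$ is irreducible and
spans $\hat H^*$, we have $\eta'(\bar\eta)\ne0$ on a dense subset of $S_0$. Hence
$S_0+\C\eta=S_0$. These $\eta$ span $\hat H^*$, so $S=S_0=\hat H^*$.

Finally let $\varepsilon(H)=0$ and $\varepsilon(\sigma)=1$. For any $\eta$ the
operator $E_{\eta+\varepsilon}-E_\eta$ lies in $\operatorname{Lie}\mathcal G$. It
kills $H$ and sends $\sigma$ to $\bar\eta$. Its exponential is the required map.
\end{proof}

\subsection{\underline{Variation of the period matrix}}

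The forms $\omega_m=\operatorname{Res}X^m\,dx\wedge dy/(xyF_c)$, with $m$
interior, are a basis of holomorphic differentials. Let $\per(v)\in\C^g$ be the
vector of their integrals over $v\in\hat H$. Let $\tau$ be the normalized period
matrix.

\begin{lemma}\label{LP}
For generic $c\in\mathcal B$ there is $n\in\C^g$ such that the matrix
$\partial(\tau n)/\partial c$ is invertible.
\end{lemma}

\begin{proof}
We first find a direction $v$ in which $\partial_v\tau$ is invertible. A change
of canonical basis multiplies $\partial_v\tau$ on both sides by invertible
matrices. So the condition is well defined and analytic on the connected manifold
$\mathcal B\times\C^g$, and one example suffices.

Put $\varphi(m)=K(K'-|m|^2)$ at the interior points and $\varphi=0$ on
$\partial\Delta$, with an integer $K'>\max_\Delta|m|^2$. The concave envelope of
$\varphi$ subdivides $\Delta$ into cells. Choose the integer $K>0$ so that the
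envelope has integral slopes. Every interior lattice point is a vertex of the
subdivision. Hence no cell has interior lattice points, and all inner edges are
primitive. Every cell has a vertex inside $\Delta$, and the sides of $\Delta$ are
not subdivided.

Consider the curves with coefficients $c_mt^{-\varphi(m)}$, $c$ generic, in the
toric degeneration defined by this subdivision (see \cite[\S3]{NS}). The fibre at
$t=0$ has one component for each cell, defined by the truncation of $F_c$ to the
cell. These components are smooth, for the following reasons.
\begin{itemize}
\item In the torus, apply Sard's theorem to the coefficient at a vertex inside
$\Delta$.
\item The intersections with the inner toric divisors, and with the outer ones in
case (a), are transversal.
\item In case (b) it suffices that the cell adjacent to a side contain an
interior point of $\Delta$ at distance one from that side. Take a vertex of the
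cell inside $\Delta$, at distance $d$. If $d\ge2$, the triangle spanned by it and
the side has a cross-section of length $N(1-1/d)\ge1$ at distance one. This
cross-section contains the required point.
\end{itemize}
The components have genus zero, as the cells have no interior points. They meet
in nodes, one for each inner edge $e$, with local equations
$\alpha\beta=t^{k_e}$, $k_e\ge1$.

The cycles $\gamma_e$ vanishing at these nodes cut the nearby smooth curve into
punctured spheres, so they span a Lagrangian subspace. Choose the $A$-cycles in
this subspace. The Picard--Lefschetz formula and the nilpotent orbit theorem
\cite{Sch} give
\[
\tau(t)=\frac{\log t}{2\pi i}\,Q+(\text{holomorphic at }t=0),\qquad
Q=\sum_ek_e\,\gamma_e\gamma_e^{\,\mathrm T}>0 .
\]
Thus $d\tau/dt$ is invertible for small $t\ne0$.

Next we use the symmetry of the Donagi--Markman cubic \cite{DM}. Write
$\oint_\gamma\omega_m$ as an integral over a tube around $\gamma$ in $T$. Its
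derivative with respect to $c_{m'}$ is then symmetric in $m,m'$. So locally there
are functions $a_k,a_k^*$ with
\[
da_k=\sum_m\Big(\oint_{A_k}\omega_m\Big)dc_m,\qquad
da_k^*=\sum_m\Big(\oint_{B_k}\omega_m\Big)dc_m .
\]
The $a_k$ are local coordinates, and $da^*=\tau\,da$. Hence
$\partial\tau_{kl}/\partial a_j$ is symmetric in all three indices. For
$n=da(v)$ we get $\partial(\tau n)/\partial a=\partial_v\tau$, which is
invertible.
\end{proof}

\subsection{\underline{Proof of Theorem \ref{T3}}}

(i) Suppose that the multiples of $\delta$ are not dense in $\Jac C_c$. Then a
nonzero multiple lies in an abelian subvariety of dimension $d<g$. So there are a
subspace $H'\subset H_1(C;\Q)$ of dimension $2d$ and a class $h'\in H_1(C;\Q)$
with
\begin{equation}\label{rank}
\dim_\C\operatorname{span}\big(\per(H'),\per(\sigma+h')\big)\le d .
\end{equation}
There are countably many pairs $(H',h')$. Each defines an analytic subset of the
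universal cover of $\mathcal B$, and we must show that this subset is proper.

Otherwise (\ref{rank}) holds at a fixed $c$ for all monodromy images of
$(H',\sigma+h')$. The condition is algebraic, so it holds for all their
$\mathcal G$-images. By Lemma \ref{LM} we may then add any $h\in H$ to
$\sigma+h'$. But $\per(H')$ already spans at least $d$ complex dimensions, and
$\per(H)=\C^g$. This is a contradiction.

(ii) Suppose that $\det(\partial z/\partial c)$ vanishes identically, and fix $c$
as in Lemma \ref{LP}. We have $z=P_A^{-1}\per(\sigma)$, where $P_A$ has the
columns $\per(A_k)$. Thus $(\det P_A)^{2g}\det(\partial z/\partial c)$, evaluated
at $c$, is a polynomial in $(A_1,\dots,A_g,\sigma)\in\hat H^{g+1}$. By analytic
continuation it vanishes on the monodromy orbit of our frame, and hence on its
$\mathcal G$-orbit. Lemma \ref{LM} with $h=\sum n_kB_k$ gives
\[
\det\Big(\frac{\partial z}{\partial c}+\frac{\partial(\tau n)}{\partial c}\Big)=0
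\qquad\text{for all }n\in\C^g .
\]
The part of degree $g$ in $n$ contradicts Lemma \ref{LP}. \qed

\section{\underline{Rational integrals}}

\subsection{\underline{Gauge invariant integrals}}

Let $N\ge2$. By Proposition \ref{PA}, $\U^{nN}$ acts on $\Pic^gC_c$ as the
translation by $n\delta_1$. By (\ref{div}) and Theorem \ref{T3}(i), its orbits
are Zariski dense for very general $c$. A conserved rational function on
$M_\Lambda$ is therefore constant on very general fibres of $I$. The general
fibre is irreducible, so the function belongs to $\C(I)$. This proves Theorem
\ref{T2}(i).

For $N=1$ take the coordinates $u=w_3/w_2$, $w=w_1/u_3$ on $M_\Lambda$, and put
$s_0=(\Lambda_1\Lambda_2\Lambda_3)^{-1}$. Then (\ref{R}) gives \cite{S1}
\begin{equation}\label{one}
u'=\frac1u\,\frac{1+w+\kappa^2u}{s_0+w+s_0\kappa^2u},\qquad
w'=\frac{s_0}w\,\frac{1+w+\kappa^2u}{1+w+s_0\kappa^2u}.
\end{equation}
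The square of this map preserves the line $u=0$ and acts on it by
$w\mapsto w/s_0$. If $s_0$ is not a root of unity, the map has infinite order.
Then $\delta_1$ is not torsion on the elliptic curve $C_c$ for very general $c$,
and its multiples are again dense.

Now let $\Lambda$ vary. For every $N\ge1$, Proposition \ref{PA} shows that
$\Lambda,I$ are independent, and the same argument shows that a $G_0$-invariant
rational integral of $\U^{nN}$ belongs to $\C(\Lambda,I)$.

\subsection{\underline{Proof of Theorem \ref{T1}}}

An integral of $\U^n$ is an integral of $\U^{nN}$, and the action of $\U$ on
$\Lambda,I$ is known. So it remains to show that every rational integral of
$\U^{nN}$ is $G_0$-invariant.

{\em Reduction to one weight.} Let $K_0$ be the field of $G_0$-invariant
functions. Then $\C(M)=K_0(t_1,\dots,t_{3N-2})$, where the $t_j$ are monomials
whose weights form a basis of the characters of $G_0$. The map $\U^{nN}$
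preserves $K_0$ and multiplies each $t_j$ by an element of $K_0$.

Write an integral as a ratio of coprime polynomials in the $t_j$, with one
coefficient of the denominator equal to one. Divide both by the corresponding
monomial. The map $\U^{nN}$ multiplies the numerator and the denominator by a
common element of $K_0$, and this element is one, since the denominator has the
constant term one. Hence each term of both is an integral.

It suffices, therefore, to consider an integral $\mathcal F\ne0$ that is
multiplied by $\prod\lambda_{i,s}^{k_{i,s}}$ under $G_0$, and to prove that this
character of $G_0$ is trivial. Fix very general $\Lambda$ and then very general
$c$. The $6N$ points (\ref{points}) are distinct, and $\mathcal F$ restricts to a
nonzero rational function on the level set.

{\em Theta functions.} Let $\mathcal A$ be the Abel map and $E$ the prime form
\cite{Mum}. Put $V_{i,s}=\mathcal A(q_{i,s})-\mathcal A(p_{i,s})\in\C^g$. By
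(\ref{div}) we can choose the lifts of the points so that $V_*=\sum_sV_{i,s}$ is
independent of $i$. Define $V(0)=0$ and $V(r+e_i)=V(r)+V_{i,r_i}$; this function
is periodic. If $\dd$ is the zero divisor of $\theta(\mathcal A(P)+Z)$, then
\[
\psi(r)=\phi(r)\,\frac{\theta(\mathcal A(P)+Z-V(r))}{\theta(\mathcal A(P)+Z)}
\prod_{i=1}^3\prod_{s=0}^{r_i-1}\frac{E(P,p_{i,s})}{E(P,q_{i,s})},
\]
with the usual convention for negative $r_i$.

The theta functions cancel in (\ref{chi}), because
$\mathcal A(q_i)-V(r+e_i)=\mathcal A(p_i)-V(r)$. So the constants $\phi(r)$ on
layers $0,1,2$ can be chosen independent of $Z$. On higher layers they are
determined successively by the cross-ratios, and are again independent of $Z$.
By (\ref{uw}), each dynamical variable has the form
\begin{equation}\label{theta}
\mathrm{const}\cdot\left(\frac{\theta(\mathcal A(p_i)+Z-V(r+e_j))}
{\theta(\mathcal A(p_i)+Z-V(r))}\right)^{\pm1},
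\end{equation}
where $\lambda_j^{\pm1}$ is its factor in (\ref{gauge}).

Denote the resulting point of $M$ by $Y(Z)$. It is periodic under $\Z^g$. The
shift of $Z$ by the $l$-th column $\tau_l$ of $\tau$ acts on it as the gauge
transformation $\lambda_{i,s}=\exp(2\pi\sqrt{-1}\,(V_{i,s})_l)$, which lies in
$G_0$. By Proposition \ref{PA}, $\U^{nN}Y(Z)$ and $Y(Z-nV_*)$ differ by an element
of $G_0$. By (\ref{theta}), this element is independent of $Z$.

{\em Conclusion.} The function $f(Z)=\mathcal F(Y(Z))$ is thus meromorphic,
nonzero and $\Z^g$-periodic. With $\nu=\sum k_{i,s}V_{i,s}$ it satisfies
\[
f(Z+\tau_l)=e^{2\pi\sqrt{-1}\,\nu_l}f(Z),\qquad f(Z-nV_*)=\mathrm{const}\cdot f(Z).
\]
Its divisor descends to $\Jac C_c$ and is invariant under a translation with
Zariski dense orbits. So the divisor is empty. Then $d\log f$ is a holomorphic
form on the Jacobian, and $f=\mathrm{const}\cdot\exp(2\pi\sqrt{-1}\,m\cdot Z)$
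with $m\in\Z^g$. Hence $\nu\in\tau m+\Z^g$. By Abel's theorem the divisor
\[
\delta'=\sum_{i,s}k_{i,s}(q_{i,s}-p_{i,s})
\]
is principal, and this holds for very general $c$.

For $N\ge2$, Theorem \ref{T3}(i) forces $\delta'\in\Q\dv x+\Q\dv y$. By
(\ref{div}) this means that $k_{i,s}=k_i$ is independent of $s$ and
$k_1+k_2+k_3=0$. For $N=1$ the same follows from
$\delta'\sim(k_1+k_2+k_3)\delta_1$. Such a character is trivial on $G_0$. \qed

\section{\underline{The positive phase space}}

Here we prove Theorem \ref{T2}(ii) and the Corollary.

\subsection{\underline{Compactness}}

Join each equation (\ref{J}) to its four unknowns. This gives a bipartite graph
on the torus. Its faces are quadrilaterals, one for each edge of the lattice of
squares. By inspection of (\ref{J}), the product of the four coefficients around
each face is negative. By Kasteleyn's theorem \cite{KOS}, the terms of each
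$D_{l,m}$ then have the same sign. So $|D_{l,m}|$ is the sum of the positive
weights of the perfect matchings of one homology class.

The logarithm of the weight extends to a linear function $\ell$ on the convex
hull $\mathcal P$ of all perfect matchings. By Birkhoff's theorem, $\mathcal P$
consists of the nonnegative functions on edges with sum one at each node. The six
matchings (\ref{corner}) together use every edge, so their mean $\mathfrak m$
lies in the relative interior of $\mathcal P$. The ratios of their weights are
fixed by $\kappa$ and $\Lambda$, by Proposition \ref{PA}.

If $I$ stays bounded, then $\ell-\ell(\mathfrak m)$ is bounded above on
$\mathcal P$. Since $\mathfrak m$ is interior, it is also bounded below. The
directions of $\mathcal P$ form the cycle space of the graph, so the logarithms
of the alternating weights of all cycles are bounded.

These logarithms are affine functions of $\log u,\log w$, and they separate the
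points of $M_\Lambda^+$. Indeed, two systems with equal cycle weights differ by
a periodic rescaling of equations and unknowns. A rescaling $\phi$ of the
unknowns that keeps the cross-ratios has $\phi(r+e_i)/\phi(r)$ constant along each
line, so it comes from $G_0$. Therefore $I$ is proper.

\subsection{\underline{Invariant tori}}

For $c$ outside a proper algebraic subset, $c$ is a regular value of $I$, and the
complex level set $M_c\subset M_\Lambda$ is birational to $\Pic^gC_c$. A rational
map from a smooth variety to an abelian variety is regular \cite{Mil}. So
$\Phi^{-1}$ gives a morphism $\pi:M_c\to\Pic^gC_c$.

There are two $\U^N$-invariant holomorphic $g$-forms on $M_c$. One is the nowhere
vanishing form $\varpi^g/\bigwedge dI$. The other is the pull-back by $\pi$ of
the translation invariant form $\bigwedge\omega_m$. Their ratio is a nonzero
rational integral on $M_\Lambda$, hence a function of $I$ by Theorem
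\ref{T2}(i). After enlarging the excluded set of $c$, we conclude that $\pi$ is
\'etale. Being birational, it is an open embedding.

Let $c$ be real. The points (\ref{points}) are real, so $\pi$ commutes with
complex conjugation. Each component of $M_c\cap M_\Lambda^+$ is a compact
manifold of dimension $g$. Hence $\pi$ maps it diffeomorphically onto a component
of the real locus of $\Pic^gC_c$.

Conjugation reverses the intersection form on $C_c$. Its invariant cycles
therefore form a primitive isotropic lattice of rank $g$. Take a basis of this
lattice as the $A$-cycles. Then the components of the real locus are cosets of
$\R^g/\Z^g$. If $\partial\sigma=\delta_1$, then $\U^{2N}$ translates each
component by the real vector
\[
\rho(c)=\Big(\int_{\sigma+\bar\sigma}\hat\omega_k\Big)_{k=1}^g .
\]
Apply Theorem \ref{T3}(ii) to the divisor $2\delta_1$ and the chain
$\sigma+\bar\sigma$. The determinant in (\ref{twist}) extends locally to a
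holomorphic function of $c$ that is not identically zero. Its real zeros have
measure zero.

It follows that the rotation has dense orbits for almost all $c$. On such a torus
we use Herman's argument \cite{Her}. The restriction of $\varpi$ is invariant
under all translations, so it has constant coefficients. It is also exact, so it
vanishes. By continuity all the tori are Lagrangian. This completes the proof of
Theorem \ref{T2}.

\subsection{\underline{Proof of the Corollary}}

Where (\ref{twist}) holds, $\rho$ is a local diffeomorphism. So $1$ and the
components of $\rho$ are rationally independent for almost all $c$, while
$\rho\in\Q^g$ for a dense set of $c$. Together with Weyl's equidistribution
theorem, this gives the first three statements.

In action--angle variables, (\ref{twist}) is Kolmogorov's condition. The KAM
theorem for maps \cite{Laz,Sh} states that, on a compact domain where this
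condition holds, the invariant tori of a close analytic exact symplectic map fill
all but a set whose measure tends to zero with the perturbation. Finitely many
such domains cover $K$ up to measure $\epsilon/2$.

With site-dependent $\kappa(r)$, the map $\U^{2N}$ is still symplectic, conserves
$\Lambda$ and commutes with $G$. So it descends to $M^+_\Lambda\simeq\R^{2g}$,
where it is exact and depends analytically on the $\kappa(r)$. The KAM theorem
therefore applies. \qed

\end{document}
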